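# Irreducible representations of the hidden symmetry algebras of quasi exactly solvable systems, for any difference of degrees and any number of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** The differential operators preserving pairs of polynomials in $N-1$ variables, with degrees differing by $\Delta$, lead to a non linear graded algebra $\mathcal A_N(\Delta)$. We classify its irreducible finite dimensional representations for all $N,\Delta\ge2$ and all values of its parameters. Outside the previously studied case $N=\Delta=2$, they have at most three levels, except for a family of dimension 16 at $N=2$, $\Delta=3$. For $N=\Delta=2$ we complete the known list. We also treat the larger algebra of Brihaye and Nuyts for generic parameters.

## 1. Introduction

A quasi exactly solvable (QES) operator preserves a known finite dimensional space of functions, so part of its spectrum can be found by linear algebra. For scalar operators in one variable the hidden symmetry is $sl(2)$ [1]. For $2\times2$ systems preserving pairs of polynomials, the symmetry depends on the difference $\Delta$ of the degrees. It is $osp(2,2)$ for $\Delta=1$ [2] and a non linear graded algebra for $\Delta\ge2$ [3].

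Brihaye, Giller, Kosinski and Nuyts [4] studied the irreducible finite dimensional representations for $\Delta=2$. They found five series, in which the grading operator has arbitrarily many eigenvalues, and one exceptional case. They left $\Delta>2$ as an open problem.

Brihaye and Nuyts [5] then gave the structure constants for every $\Delta$ and any number of variables, without classifying the representations. The operators with $\Delta=2$ were later related to the Lie superalgebra $q(2)$ [6], and an attempt to extend this relation to larger $\Delta$ failed [7]. Similar non linear algebras occur in superconformal mechanics [8]. We know of no classification beyond that of [4].

The algebra of [4] is defined by requiring the anticommutator of two odd generators of equal charge to be an $sl(2)$ scalar. We keep this rule, take the other relations from [5], and classify the representations in all cases. Brihaye and Nuyts constrain these anticommutators less, which gives a larger algebra. For that algebra we settle the case of generic parameters and, in one variable, the representations with at most three levels.

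Section 2 defines the algebras. Section 3 states the theorems and derives the identities we need. Sections 4 and 5 treat one and several variables. Section 6 treats the larger algebra and the case of [4]. Section 7 translates the results into differential operators.

## 2. The abstract algebra

### 2.1 The algebra

Fix $N,\Delta\ge2$ and a complex polynomial $p(k)=\sum_r\alpha_rk^r$ of degree $\Delta$. The even generators $E_{ij}$ span $gl(N)$. The odd generators are the coefficients of two forms $Q(v)$ and $\bar Q(w)$ of degree $\Delta$, with $v\in\mathbb C^N$ and $w\in(\mathbb C^N)^*$. They transform like $v^\Delta$ and $w^\Delta$. Put
$$K(v,w)=\langle w,v\rangle\,{\rm tr}E-\sum_{i,j}v_iw_jE_{ij}.$$
The algebra of [5] is defined by
$$Q(v)^2=\bar Q(w)^2=0,\qquad \{Q(v),\bar Q(w)\}=\sum_r\alpha_r\langle w,v\rangle^{\Delta-r}K(v,w)^r. \tag{1}$$
We call it the covering algebra $\hat{\mathcal A}_N(\Delta)$. The algebra $\mathcal A_N(\Delta)$ is its quotient by the rule
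$$\text{all anticommutators }\{Q,Q\}\text{ and }\{\bar Q,\bar Q\}\text{ commute with }sl(N). \tag{2}$$
For $N\ge3$, or for odd $\Delta$, the symmetric square of $S^\Delta\mathbb C^N$ contains no scalar, so (2) says that these anticommutators vanish.

For $N=\Delta=2$, (2) follows from (1). We then recover the algebra of [4], with $J=-\frac12{\rm tr}E$ and $p(k)=\alpha k^2-\beta k+\gamma$.

Write $\psi=Q(e_1)$, $\bar\psi=\bar Q(e_1^*)$ and $K=E_{22}+\dots+E_{NN}$. The pairs with $\langle w,v\rangle=1$ form one orbit of $SL(N)$. For tensorial operators between finite dimensional $gl(N)$ modules, (1) is therefore equivalent to
$$\psi^2=\bar\psi^2=0,\qquad\{\psi,\bar\psi\}=p(K). \tag{3}$$
Both $\psi$ and $\bar\psi$ commute with $K$.

### 2.2 Symmetries

- The *translation* $E_{ii}\to E_{ii}+c$ shifts the argument of $p$.
- A rescaling of $Q$ rescales $p$.
- The *reflection* $E_{ij}\to-E_{ji}$, $Q\leftrightarrow\bar Q$ replaces $p(k)$ by $p(-k)$.
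- The *transposition* $E_{ij}\to E_{ji}$, $Q\leftrightarrow\bar Q$ is an anti-automorphism.

## 3. The representations

### 3.1 The level structure

Representations are finite dimensional unless stated otherwise. The *levels* of an irreducible representation are the eigenspaces of ${\rm tr}E$. They are numbered $0,1,\dots$ starting from the *top*, which is annihilated by all $\bar Q$.

For $N=2$, let $[x,y]$ denote the $gl(2)$ multiplet on which $K$ takes the values $x,x+1,\dots,y$. Its spin is $(y-x)/2$. We write $k^{\underline r}=k(k-1)\cdots(k-r+1)$.

**Classification Theorem.** *An irreducible representation of $\mathcal A_N(\Delta)$ is determined by $p$ and its top. Up to translation, the possibilities are exactly the following.*

**I.** *For $N=2$ and $\Delta\ge3$, with semicolons separating the levels:*

| Type | Multiplets | Polynomial | Range |
|---|---|---|---|
| $O$ | $[0,n]$ | $p(0)=\dots=p(n)=0$ | $0\le n<\Delta$ |
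| $T_{n,a}$ | $[0,n];\ [a,n+b]$ | $p\propto k^{\underline a}(n+b-k)^{\underline b}$ | $a+b=\Delta$, $0\le a\le\min(n,\Delta)$ |
| $E_n$ | $[0,n];\ [0,n+\Delta];\ [\Delta,n+\Delta]$ | $p=\gamma(n+\Delta-k)^{\underline\Delta}+\delta k^{\underline\Delta}$, $\gamma\delta\ne0$ | $n=0$; also $n=1$ if $\Delta$ is even |
| $E'$ | $[0,1];\ [1,\Delta];\ [\Delta,\Delta+1]$ | $p\propto k\,(k-2)^{\underline{\Delta-2}}\,(k-\Delta-1)$ | $\Delta$ even |
| $X$ | $[0,0];\ [0,3];\ [1,5]\oplus[3,3];\ [3,6];\ [6,6]$ | $p=u+\frac{w-u}{12}k(k-4)(k-5)$ | $\Delta=3$, $uw(u-w)\ne0$ |

**II.** *For $N\ge3$ and $\Delta\ge2$:*

- *$O$: an irreducible $gl(N)$ module on which $p(K)=0$, with $Q=\bar Q=0$.*
- *$U_m$, $m\in\mathbb Z$: the two levels $S^m;\ S^{m+\Delta}$. Here $S^m$ is the $m$-th symmetric power of $\mathbb C^N$, and $S^{-m}$ is its dual. The roots of $p$ are $m,m+1,\dots,m+\Delta$, with the one closest to zero omitted.*

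**III.** *For $N=\Delta=2$, put $g(k)=p(k)+\frac12(n+1)p'(k)$. The top $[0,n]$ occurs if and only if one of the following holds:*

- *$g(\ell)=(-1)^\ell g(0)$ for some integer $\ell\ge1$;*
- *$p(0)=p(n+1)=0$;*
- *$n=0$ and $p(0)=0$.*

Part III includes representations missing from [4]. For example, for $p=k(k-L)$ there is the chain $[0,1];[1,2];\dots;[L-1,L]$. It has spin $1/2$ on every level and is absent from the list of [4] when $L\ge3$.

**Theorem on the covering algebra.**

(a) *Let $(N,\Delta)\ne(2,2)$, and suppose that $\hat{\mathcal A}_N(\Delta)$ has an irreducible representation of dimension greater than one. Then the coefficients of some translate of $p$ satisfy two independent homogeneous linear equations over $\mathbb Q$.*

*In particular, normalize $\alpha_\Delta=1$ and $\alpha_{\Delta-1}=0$. If $\alpha_0,\dots,\alpha_{\Delta-2}$ are algebraically independent, there are exactly $\Delta$ irreducible representations, all of dimension one.*

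(b) *The irreducible representations of $\hat{\mathcal A}_2(\Delta)$ with at most three levels are $O$, $T_{n,a}$, $E'$ and $E_n$, now with all $n\ge0$ and no parity condition. For $n\ge\Delta$, the middle level of $E_n$ also contains $[\Delta,n]$.*

### 3.2 General properties

The following highest weight argument, as in [4], applies to the covering algebra. The operators $Q$ and $\bar Q$ shift ${\rm tr}E$ by $\pm\Delta$. Since an eigenvector generates an irreducible representation, ${\rm tr}E$ is diagonalizable.

In any product, the $\bar Q$ can be moved to the right. It follows that:

- the top is irreducible under $gl(N)$;
- the $Q$ generate each level from the preceding one;
- no nonzero vector below the top is annihilated by all $\bar Q$.

By reflection, the analogous statements hold for the last level.

If two irreducible representations have the same top, the diagonal copy of that top generates the graph of an isomorphism between them. In particular, an irreducible representation is isomorphic to its transpose. Hence (2) needs to be checked only for the $Q$.

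### 3.3 Tensorial operators. Identities

Let $N=2$, $e=E_{12}$ and $f=E_{21}$. In $[x,y]$ we use the basis $|k\rangle=f^{k-x}|x\rangle$, for which
$$e|k\rangle=(k-x)(y-k+1)|k-1\rangle.$$
By the Clebsch–Gordan rule, $Q$ can map $[x,y]$ only to the multiplets $[x+a,y+b]$ with $a+b=\Delta$ and $0\le a\le\min(y-x,\Delta)$. We call such a pair an *arrow*.

The conditions $[e,\psi]=[f,\bar\psi]=0$ fix the matrix elements along an arrow up to constants $c,\bar c$:
$$\psi|k\rangle=cF(k)|k\rangle',\qquad\bar\psi|k\rangle'=\bar c\,|k\rangle,\qquad F(k)=(k-x)^{\underline a}(y+b-k)^{\underline b}. \tag{4}$$
Among the integers $x,\dots,y+b$, the polynomial $F$ is nonzero exactly at those common to both multiplets. We call the arrow *active* if $c\ne0$ for some copies of the two multiplets.

On a multiplet $[x,y]$ occurring once, (3) gives
$$p(k)=\sum\gamma F(k),\qquad x\le k\le y. \tag{5}$$
The sum runs over incoming and outgoing arrows, and $\gamma$ is the sum of $c\bar c$ over the copies at the other end.

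Let $\nabla F(k)=F(k+1)-F(k)$ and $Q_i=(-{\rm ad}f)^i\psi$. Along an arrow, $Q_i|k\rangle=c\,\nabla^iF(k)|k+i\rangle'$. Also $\{\bar\psi,Q_i\}=f^i\nabla^ip(K)$.

Rule (2) implies $\{Q_i,Q_j\}=0$ for $i+j\ne\Delta$. Commute this relation with $\bar\psi$ and take a matrix element along an active arrow. For $x\le k\le y$ and $x+a\le k+i+j\le y+b$, the result is
$$\nabla^ip(k+j)\nabla^jF(k)+\nabla^jp(k+i)\nabla^iF(k)=\nabla^iF(k+j)\nabla^jp(k)+\nabla^jF(k+i)\nabla^ip(k). \tag{6}$$
Terms whose intermediate state does not exist vanish in (6), because of the zeros of $F$. For $i,j\ge1$, adding a combination of $F$ and $1$ to $p$ leaves (6) unchanged. The case $i=j=1$ reads
$$\nabla p(k+1)\,\nabla F(k)=\nabla p(k)\,\nabla F(k+1). \tag{7}$$

Finally, for $[x,y]=[0,n]$, the definition of $F$ gives
$$\sigma(k)F(k+1)=(k+1)(n-k)F(k),\qquad \sigma(k)=(k+1-a)(n+b-k). \tag{8}$$
Equivalently,
$$\sigma\nabla F=\tau F,\qquad \tau(k)=a(n+b+1)-\Delta(k+1). \tag{9}$$

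**Lemma.** *Assume either that $\Delta\ge3$ and (2) holds, or that all $Q$ anticommute. Let $[0,n]\to[a,n+b]$ be an active arrow.*

(a) *If $b\ge2$, then $\nabla p(n+1)=\nabla F(n+1)=0$.*

(b) *If $a=1$ and $n\ge\Delta$, then $p$ is a combination of $F$ and $1$.*

(c) *Let $q=p-c_1F-c_2$ vanish at $k,\dots,t-1$ but not at $t$, where $0\le k\le n$ and $a<t\le n+b$. Suppose $t-k=2i$ with $2\le2i<\Delta$, or with $2\le2i\le\Delta$ if all $Q$ anticommute. Then $\nabla^iF(k)=0$, and*
$$t\ge a+2,\quad a(n+b+1)=\Delta(t-1)\qquad\text{if }i=1, \tag{10}$$
$$(t+1-a)(n+b-t)=i\,(n+2\Delta-2t)\qquad\text{if }i\ge2. \tag{11}$$

*Proof.* (a) Put $k=n$ in (7), and use $F(n)\ne0$ and $F(n+1)=F(n+2)=0$.

(b) Here $\tau(k)=n-\Delta k$, so $\nabla F(k)\ne0$ for $n/\Delta<k\le n$. Descending from $k=n$, (7) shows that $\nabla p$ equals a fixed multiple of $\nabla F$ at $\lfloor n/\Delta\rfloor,\dots,n$. These are at least $\Delta$ points, and both polynomials have degree $\Delta-1$.

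(c) Put $d_r=\nabla^rF(k)$. Equation (6) for $q$ gives $d_r+d_{2i-r}=0$ for $1\le r<2i$. In particular $d_i=0$.

If $i=1$, this excludes $k=a-1$. So $F(k)\ne0$, and (9) gives $\tau(k)=0$. This is (10).

Let $i\ge2$. Applying $\nabla^r$ to (9) yields, for certain numbers $\rho_r$,
$$\sigma(k+r)d_{r+1}+\rho_rd_r+r(\Delta-r+1)d_{r-1}=0.$$
If $d_{i-1}$ vanished, this recursion would give $d_0=\dots=d_i=0$, and hence $d_r=0$ for all $r<2i$. Then $F$ would vanish at $k,\dots,t-1$. This is impossible, since that range meets $a,\dots,n$.

Therefore $d_{i+1}=-d_{i-1}\ne0$. The case $r=i$ gives $\sigma(t-i)=i(\Delta-i+1)$, which is (11). ∎

We will use repeatedly that, for $n\ge1$ and $t\le\Delta$, equation (11) holds for at most one $i$.

## 4. The case of one variable

### 4.1 Form of the operators

We first construct the representations, checking (3) at each value $k$ of $K$. In every case the multiplets are inequivalent and are connected by nonzero constants $c,\bar c$. This gives irreducibility.

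**Types $O$, $T$ and $E'$.** For $O$ take $Q=\bar Q=0$. For $T_{n,a}$, (4) gives $\{\psi,\bar\psi\}=c\bar cF(K)$ on both multiplets. In $E'$, each arrow acts at just one value of $K$, namely $1$ or $\Delta$. We choose its constants to match $p$ there, and $p$ vanishes at all the other values. The spin $1/2$ chains of Section 3.1 are built in the same way.

**Type $E_n$.** Put $A=(n+\Delta-k)^{\underline\Delta}$ and $B=k^{\underline\Delta}$, and order the middle level as $[0,n+\Delta]\oplus[\Delta,n]$. Between levels $0$ and $1$, and between levels $1$ and $2$, take
$$\psi^{[1]}=\begin{pmatrix}A\\B\end{pmatrix},\quad\bar\psi^{[1]}=(\gamma\ \ \ \delta),\qquad\psi^{[2]}=(B\ \ -A),\quad\bar\psi^{[2]}=\begin{pmatrix}\delta\\-\gamma\end{pmatrix}. \tag{12}$$
For $\Delta\le k\le n$, all four multiplets contain $k$, and (12) satisfies (3) with $p=\gamma A+\delta B$. For other $k$, delete the multiplets that do not contain $k$. The relations still hold, because $B=0$ for $0\le k<\Delta$ and $A=0$ for $n<k\le n+\Delta$.

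**Type $X$.** The values of $p$ at $0,\dots,6$ are
$$u,\ w,\ w,\ \tfrac12(u+w),\ u,\ u,\ w.$$
For $[0,3]\to[1,5]$, $F$ is proportional to $(2,2,1)$ at $k=1,2,3$. For $[1,5]\to[3,6]$, it is proportional to $(1,2,2)$ at $k=3,4,5$.

On the four states with $k=3$, use (12) with $A=B=1$, $\gamma=w/2$ and $\delta=u/2$. This fixes the four inner arrows. It gives $\{\psi,\bar\psi\}=w$ at $k=1,2$ and $\{\psi,\bar\psi\}=u$ at $k=4,5$, as required. The two outer arrows act only at $k=0$ and $k=6$, and we adjust them to give $u$ and $w$.

**Rule (2).** It is trivial for $O$ and $T$. By (1), $\{Q,Q\}$ contains only the spins $\Delta-2,\Delta-4,\dots$. In $E_0$ only spin $0$ can act. In $E_1$ and $E'$ only spins $0$ and $1$ can act, so (2) holds for even $\Delta$.

In $X$ the only component has spin $1$, with highest vector $Q_1^2$. It cannot connect spin $0$ with spin $0$ or $2$. Its matrix elements from $[0,3]$ to $[3,6]$, starting at $k=1,2,3$, are $(0,-1,0)$ through $[1,5]$ and $(0,1,0)$ through $[3,3]$. They cancel, so all $Q$ anticommute.

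### 4.2 The equations

Consider an irreducible representation of the covering algebra with top $[0,n]$. If it has one level, it is of type $O$.

Otherwise level $1$ is multiplicity free, and each of its multiplets has $\gamma\ne0$ in equation (5) for the top. Let $[a,n+b]$ be the one with least $a$, with constant $\gamma$ and polynomial $F$. Put
$$q=p-\gamma F.$$
By (5), $q$ vanishes at $0,\dots,a$. If $q=0$, the representation is $T_{n,a}$, by uniqueness.

If $q\ne0$, let $t$ be the least non negative integer with $q(t)\ne0$. Since $\deg q\le\Delta$,
$$a<t\le\Delta\le n+b.$$
Let $G_r$ be the polynomial of the arrow $[a,n+b]\to[r,n+2\Delta-r]$. Equation (5) for $[a,n+b]$ reads
$$q(k)=\sum_r\gamma_rG_r(k),\qquad a\le k\le n+b. \tag{13}$$
This system is triangular: $G_r$ vanishes at $a,\dots,r-1$ and not at $r$. Hence the arrow $G_t$ is active.

### 4.3 Solution of the equations

We now assume the hypotheses of the Lemma and $q\ne0$.

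**Case 1: $t=1$.** Then $a=0$. Part (b) of the Lemma, applied to $G_1$, gives $p=cG_1+p(0)$ with $c\ne0$. Part (a), applied to $F$, gives $\nabla G_1(n+1)=0$. For $G_1$ we have $\tau(n+1)=n(1-\Delta)$. So (9) forces $n=0$, which is treated in Case 4.

**Case 2: $n\ge1$ and $2\le t\le n+1$.** Part (c) with $i=1$ gives (10), so $a\ge1$.

If $a=1$, then $n=\Delta(t-2)\ge\Delta$. By (b), $q$ is a combination of $F$ and $1$. It vanishes at $0$ and $1$, so $q=0$, a contradiction.

Thus $a\ge2$, $t\ge4$ and $b\ge2$. By (a), the nonzero polynomial $\nabla q$ vanishes at $n+1$, as well as at $0,\dots,t-2$. Hence $t<\Delta$. If $t\ge6$, equation (11) would hold for both $i=2$ and $i=3$.

So $(a,t)$ is $(2,4)$, $(3,5)$ or $(2,5)$. Equations (10) and (11) with $i=2$ then give $\Delta=-2$, $-3$ or $3$ respectively. Each contradicts $t<\Delta$.

**Case 3: $n\ge1$ and $t\ge n+2$.** We have $\nabla^iF(n)=\pm F(n)\ne0$ for $i\le b$. So (c) shows that $t-n$ is odd. Put $2i=t-n+1\ge4$.

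Suppose $2i<\Delta$. Part (c) at $k=n-1$ gives $F(n-1)=iF(n)$. By (8), this means
$$(n-a)(b+1)=ni. \tag{14}$$
Hence $n>a$, and so $2i\le\Delta-n+1\le b$. Now (14) gives $n>2(n-a)$, and in particular $n\ge3$.

Equation (11) cannot hold for both $i$ and $i+1$, so (c) must be inapplicable at $k=n-3$. This requires $2i+2=\Delta$ and $n=3$, and then $a=2$. But then (14) gives $i=1$, a contradiction.

So $2i=\Delta$. Thus $\Delta$ is even, $n=1$, $t=\Delta$ and $q\propto k^{\underline\Delta}$.

- If $a=0$, the representation is $E_1$.
- If $a=1$, then $p$ vanishes at $0$ and at $2,\dots,\Delta-1$. Equation (7) for $G_\Delta$ at $k=\Delta-1$ gives $p(\Delta+1)=p(\Delta-1)=0$. The representation is $E'$.

If all $Q$ anticommute, (14) must also hold when $2i=\Delta$. It fails for $n=1$, so Case 3 is then empty.

**Case 4: $n=0$, with $\Delta\ge3$.** Here $p(0)\ne0$, and $q=p$ at $1,\dots,\Delta$. We first prove the following statement.

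*Let $r$ be odd with $3\le r<\Delta$. If $p(0)\ne p(1)=\dots=p(r-1)$, then $G_r$ is not active.*

Suppose it is active. Choose $c$ so that $\tilde q=p-p(1)-cG_r$ vanishes at $1,\dots,r$. Since $\tilde q(0)\ne0$, there is a least positive integer $s$ with $\tilde q(s)\ne0$, and $r<s\le\Delta+1$. By (10),
$$s\ge r+2,\qquad s=2r+1-\frac{r(r-1)}{\Delta}.$$
So $\Delta$ divides $r(r-1)$, which excludes $r=\Delta-1$. By (a), $\nabla\tilde q$ vanishes at $\Delta+1$, as well as at $1,\dots,s-2$. Hence $s\le\Delta$.

If $s\ge7$, equation (11) would hold for both $i=2$ and $i=3$. Therefore $r=3$, and this forces $\Delta=s=6$.

For these values, $\nabla G_3$ is proportional to $(0,1,1,0,-1,-1,0)$ at $k=1,\dots,7$. By (7), the values of $\nabla\tilde q$ there are $(0,0,0,0,\eta,\eta,0)$, where $\eta=\tilde q(6)$. Their sixth difference is $9\eta\ne0$, although $\deg\nabla\tilde q\le5$. This proves the statement.

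There are now three possibilities for $t$.

- If $t=\Delta$, then $q\propto k^{\underline\Delta}$ and the representation is $E_0$.
- If $1<t<\Delta$, part (c) at $k=0$ shows that $t$ is odd. Since $G_t$ is active, this contradicts the statement.
- If $t=1$, Case 1 gives $p=cG_1+p(0)$ with $c\ne0$.

In the last case, (9) gives $G_1(1)=G_1(2)\ne G_1(3)$. Thus $p(0)\ne p(1)=p(2)$. Evaluating (13) at $k=0,1,2,3$ gives $\gamma_0=\gamma_2=0$ and
$$\gamma_3G_3(3)=p(0)\left(1-\frac{G_1(3)}{G_1(2)}\right)\ne0.$$
So $G_3$ is active, and the statement forces $\Delta=3$. Then $G_1=k(k-4)(k-5)$ and $p(0)p(1)\ne0$. The representation is $X$.

This proves Part I. Cases 1 to 3 and part (a) of the Lemma also give two facts, valid for every $\Delta\ge2$. Let $[x,y]$ be the top of an irreducible representation in which all $Q$ anticommute.

**(A)** If $x<y$ and $p$ does not vanish at all of $x,\dots,y$, then $p\propto F$ for an arrow starting at $[x,y]$. In particular $p(y)\ne0$, and none of $x-1,x-2,\dots$ is a root.

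**(B)** If $x=y$ and $p(x)\ne0$, then $p(x+1)=p(x+2)$.

## 5. The case of several variables

Let $N\ge3$, so that all $Q$ anticommute.

### 5.1 Form of the operators

For $m\ge0$, take $\psi=z_1^\Delta$ and $\bar\psi=\partial_1^\Delta$ between the forms of degrees $m$ and $m+\Delta$. Then $\{\psi,\bar\psi\}=(m+\Delta-K)^{\underline\Delta}$. This is the representation of [5], and its reflection gives $U_m$ for $m\le-\Delta$.

For $-\Delta<m<0$, let $Q(v)$ and $\bar Q(w)$ be contraction with $v^\Delta$ and $w^\Delta$. The two levels share only the value $K=0$, which has multiplicity one in each. The operators $\psi$ and $\bar\psi$ exchange these two states and annihilate the other weight vectors. So (3) holds with the stated roots.

### 5.2 Reduction to one variable

Consider an eigenspace of $\kappa=E_{33}+\dots+E_{NN}$. On it, the operators $E_{ij}+\kappa\delta_{ij}$ ($i,j\le2$), $\psi$ and $\bar\psi$ generate a representation of $\mathcal A_2(\Delta)$ with the same $K$ and $p$. Each $gl(2)$ multiplet in the first level met by this eigenspace is the top of a composition factor. So (A) and (B) apply to it.

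Let $\lambda$ be the highest weight of the top, and put
$$x=|\lambda|-\lambda_1,\qquad y=|\lambda|-\lambda_N,\qquad n=y-x,$$
where $|\lambda|=\sum\lambda_i$. By the Gelfand–Tsetlin rule, the top contains:

- $[x,y]$ always;
- $[x+1,y]$ if $\lambda_1\ne\lambda_{N-1}$;
- $[x,y-1]$ if $\lambda_2\ne\lambda_N$.

If $p$ vanishes at $x,\dots,y$, the representation is $O$. Assume that it does not.

**Small tops.** Suppose $\lambda=(1^j,0^{N-j})$ with $0\le j\le N-2$ and $p(j)\ne0$. Let $v$ be a top vector of weight $(0,0,1^j,0,\dots)$. Then $\psi v\ne0$ by (3).

Also $E_{31}\psi v\ne0$, since $E_{11}-E_{33}$ is positive on $\psi v$. The weights of level $1$ have non negative entries, so $E_{12}$ annihilates $E_{31}\psi v$. This vector thus generates a multiplet $[j+1,j+\Delta]$. It has $\kappa=j+1$, a value absent from the top.

Either $j+1,\dots,j+\Delta$ are the roots of $p$, or (A) applies to this multiplet. In both cases $p(j-1)\ne0$. For $j=0$, the vector $E_{31}^2\psi v$ shows in the same way that (A) is also available for $[2,\Delta]$.

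**The case $n=0$.** Translate $\lambda$ to $0$. By (B), $p(1)=p(2)$. If $p$ vanishes at $1,\dots,\Delta$, the representation is $U_0$.

Otherwise (A) for $[1,\Delta]$ gives $p\propto(k-1)^{\underline a}(\Delta+b-k)^{\underline b}$ with $a<\Delta$. The equality $p(1)=p(2)$ forces $a\ge2$. Then $\Delta\ge3$ and $p(1)=0\ne p(\Delta)$. This contradicts (A) for $[2,\Delta]$.

**The case $n\ge1$.** By (A), $p\propto(k-x)^{\underline a}(y+b-k)^{\underline b}$ with $a\le\min(n,\Delta)$. We make two observations.

1. If $a\ge1$, then $\lambda_1=\lambda_{N-1}$. Otherwise the root $x$ contradicts (A) for $[x+1,y]$ when $n\ge2$. When $n=1$, it contradicts the result on small tops.
2. If $a<\min(n,\Delta)$, then $\lambda_2=\lambda_N$. Indeed $p(y-1)p(y)\ne0$ and $p(y+1)=0$. For $[x,y-1]$, this would contradict (A) when $n\ge2$ and (B) when $n=1$.

Since $N\ge3$ and $n\ge1$, the two conclusions cannot both hold. So either $a=0$ and the representation is $U_n$, or $a=\min(n,\Delta)$ and it is $U_{-n}$. This proves Part II.

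## 6. The covering algebra and the case $N=\Delta=2$

Rule (2) is not imposed in this section.

### 6.1 Representations with at most three levels

By Section 4.2, a representation with two levels has $q=0$ and is of type $T$.

With three levels, the last level is $[t,n+2\Delta-t]$ with $t\le\Delta$. Its spin is therefore at least that of the top. Reflection gives the opposite inequality. So $t=\Delta$ and $q=c\,k^{\underline\Delta}$. If $a=0$, the representation is $E_n$.

If $a\ge1$, equation (13) reduces to
$$c\,k^{\underline a}=\gamma_\Delta(n+\Delta-k)^{\underline a},\qquad\Delta\le k\le n+b.$$
The ratio of the two falling powers is strictly increasing in $k$. Hence $n+b=\Delta$, and level $1$ is just $[n,\Delta]$.

Each of $0,\dots,n+\Delta$ other than $n$ and $\Delta$ is then a simple eigenvalue of $K$, and so is a root of $p$. This forces $n=1$, which is $E'$. Part (b) of the theorem on the covering algebra follows.

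### 6.2 Conditions on the parameters

Let $N=2$, let the top be $[0,n]$, and let $K$ range from $0$ to $M$. The representation is spanned by words in $f$ and $\psi$ applied to $|0\rangle$.

Since $\psi^2=0$, we have $K\ge j$ on level $j+1$, and the states there with $K=j$ are multiples of $v_j=(\psi f)^j\psi|0\rangle$. Let $\ell$ be the least index with $v_\ell=0$. For $j<\ell$, the vector $v_j$ generates a multiplet
$$\mu_j=[j,j+h_j],\qquad h_j=n+\Delta+(\Delta-2)j.$$
Arrows into $\mu_j$ have $a\le1$, and arrows out of it have $a\ge1$.

Let $\beta_j=\gamma F(j)$ for the arrow $\mu_{j-1}\to\mu_j$, with $\beta_0=\beta_\ell=0$. Let $\epsilon_j$ be the same quantity for the incoming arrow with $a=0$. Equation (5) at $k=j$ and $k=j+1$ gives
$$p(j)=\epsilon_j+\beta_j,$$
$$h_jp(j+1)=(h_j-\Delta)\epsilon_j+2(h_j-\Delta+1)\beta_j+h_j\beta_{j+1}.$$
Eliminating $\epsilon_j$, we get
$$h_j\beta_{j+1}+h_{j-1}\beta_j=\Delta\, p(j)+h_j\nabla p(j).$$
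For $\ell\ge1$, the alternating sum telescopes:
$$D(p):=\sum_{j=0}^{\ell-1}(-1)^j\big[\Delta\, p(j)+h_j\nabla p(j)\big]=0. \tag{15}$$
For $\ell=0$ we have $D(p):=p(0)=0$ instead.

Define the *centre* $z$ of the functional $D$ as $D(k)/D(1)$ if $D(1)\ne0$, and as $D(k^2)/(2D(k))$ otherwise. Proportional functionals have the same centre, and the centre follows translations and reflections of $k$.

For $\ell\ge1$, put $Y=n+1+\ell(\Delta-1)$. This is the largest value of $K$ in $\mu_{\ell-1}$, so $Y\le M$.

We evaluate (15) with two elementary rules. For odd $\ell$, the alternating sum of a linear function is its value at the midpoint. For even $\ell$, that of a quadratic is $-\ell/2$ times its derivative there. In particular, $D(1)=0$ exactly when $\ell\ge2$ is even. We find
$$z=\begin{cases}0,&\ell=0,\\ Y/\Delta,&\ell\text{ odd},\\[2pt] \dfrac{2Y+(\Delta-2)\ell}{4(\Delta-1)},&\ell\ge2\text{ even}.\end{cases}\tag{16}$$

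**The case $\Delta\ge3$.** If $M>0$, then (16) and $(\Delta-2)\ell<Y$ give $z<M/2$. The reflected representation supplies a second rational functional annihilating $p$, with centre greater than $M/2$. The two are therefore independent.

For $N\ge3$, restrict as in Section 5.2. In dimension greater than one, $sl(N)$ acts nontrivially, so some composition factor has $M>0$.

**The case $\Delta=2$, $N\ge3$.** Translate so that $K$ has integer eigenvalues. Since $E_{13}\ne0$, there are composition factors with $n$ even and with $n$ odd.

By (16), $2z\equiv n$ modulo $2$ when $D(1)\ne0$, and $2z\equiv n+1$ when $D(1)=0$. The only exception is $\ell=0$ with $n$ odd. So two factors of opposite parity give independent functionals, unless the odd factor and its reflection both have $\ell=0$. In that case $p$ vanishes at two distinct integers, which again gives two independent conditions.

In all cases, the coefficients of a monic translate of $p$ lie in a rational affine space of dimension $\Delta-2$. The $\Delta-1$ normalized parameters are polynomials over $\mathbb Q$ in these coefficients, so they are algebraically dependent. The representations of dimension one correspond to the roots of $p$, which are distinct for independent parameters. This proves part (a).

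### 6.3 The case $N=\Delta=2$

Put $g_h=p+\frac12(h-1)p'$. Then
$$2p(j)+h\nabla p(j)=g_h(j)+g_h(j+1).$$
Here $h_j=n+2$, so for $\ell\ge1$ condition (15) is $g(\ell)=(-1)^\ell g(0)$.

**Necessity.** It remains to treat $\ell=0$ with $n\ge1$. Then $\psi|0\rangle=0$ and $p\propto k(k-s)$.

The argument of Section 6.2 applies to the vectors $(\psi f)^j|0\rangle$, which generate the multiplets $[j,j+n]$. It gives $g_n(r)=(-1)^rg_n(0)$ for some $r\ge1$.

For $h\ge1$, the equation $g_h(r)=(-1)^rg_h(0)$ means $s=r$ if $r$ is odd, and $s=r+h-1$ if $r$ is even. Comparing $h=n$ with $h=n+2$, the only additional solution is $s=n+1$.

**Sufficiency.** The last two conditions of Part III are realized by $T_{n,1}$ and $O$. For the first we use one result of [4]: its generic series exists for each number of levels $L\ge4$, for all large top spins, and for all but finitely many values of the discriminant of the monic polynomial $p$. In this series $\ell=L-2$. For $\ell=1$ we use $E_n$ instead.

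For any complex $n$, take the free span of the words in $f$ and $\psi$ applied to a vector $|0\rangle$ of weight $(n,0)$. Let $e$ and $\bar\psi$ annihilate $|0\rangle$ and act by the commutation rules. Divide by the largest graded submodule not containing $|0\rangle$.

The elements $\psi^2$ and $({\rm ad}f)^3\psi$ supercommute with $e$ and $\bar\psi$, so they vanish on the quotient. Their transposes vanish too, since they supercommute with $f$ and $\psi$ and annihilate $|0\rangle$. For integer $n\ge0$ we also have $f^{n+1}|0\rangle=0$. The quotient is then an irreducible representation with finite dimensional levels.

Level $\ell+2$ vanishes exactly when no word in $e$ and $\bar\psi$ takes it to a nonzero multiple of $|0\rangle$. These are polynomial equations in $n$ and the coefficients of $p$.

The variety (15) is a vector bundle over the $n$-line, hence irreducible. The representations just cited give a Zariski dense subset of it on which these equations hold. They therefore hold on all of it. This proves Part III. ∎

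## 7. Relations with QES operators

Identify $[x,x+n]$ with the space $P(n)$ of polynomials of degree at most $n$ in $\zeta$, through $|x+i\rangle=n^{\underline i}\zeta^i$. Then
$$e=\partial,\qquad f=n\zeta-\zeta^2\partial,\qquad K=x+\zeta\partial.$$
For an arrow from $P(n)$ to $P(n')$, where $n'=n+b-a$, formula (4) becomes
$$\psi\propto\partial^a,\qquad\bar\psi\propto \zeta^a(n'-\zeta\partial)^{\underline b}.$$
Every representation of Section 4.1 is thus realized by matrix differential operators acting on a space $P(n_1,n_2,\dots)$ of tuples of polynomials.

For $\Delta\ge3$, the irreducible spaces with hidden algebra $\mathcal A_2(\Delta)$ and nonzero odd generators are exactly:

- $P(n,n+\Delta-2a)$ and $P(0,\Delta,0)$, for every $\Delta$;
- $P(1,\Delta\pm1,1)$, for even $\Delta$;
- $P(0,3,4,0,3,0)$, for $\Delta=3$.

The operators of [3] correspond to the first space with $a=0$ or $a=\Delta$.

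## 8. Conclusions

The irreducible finite dimensional representations of $\mathcal A_N(\Delta)$ are classified for all $N,\Delta\ge2$. Arbitrarily many levels occur only for $N=\Delta=2$. The generic series of that case has no analogue at generic parameters elsewhere, even in the covering algebra.

The classification for the covering algebra at special parameters is not complete. Any representation not found here must violate (2) and satisfy the two rational conditions of Section 6.2. In one variable it must also have at least four levels. We have not determined these representations.
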